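\documentclass[11pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{microtype}

\hypersetup{hidelinks}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}

\DeclareMathOperator{\re}{Re}

\title{A Recoloring Proof of the Sidon Decomposition Theorem in Bounded Torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Lewko recently proved that, in an abelian group of bounded torsion, the Sidon sets not containing \(0\) are exactly the finite unions of quasi-independent sets. His proof uses Pisier's arithmetic characterization, Bourgain's projection theorem and the Rado--Horn theorem. We give a short, self-contained proof that needs none of these and treats all exponents at once. It rests on a recoloring lemma valid in every abelian group. The proof also shows that a set with Sidon constant \(S\) in a group of exponent \(N\) is a union of \(\lceil 4S^2\log N\rceil\) quasi-independent sets.
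\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, \(\Gamma\) is a discrete abelian group, written additively and regarded as the character group of a compact abelian group \(G\). A set \(\Lambda\subseteq\Gamma\setminus\{0\}\) is \emph{Sidon with constant \(S\geq1\)} if
\begin{equation}\label{eq:sidon}
        \sum_{\gamma\in F}|a_\gamma|
        \leq
        S\,\Bigl\|\sum_{\gamma\in F}a_\gamma\gamma\Bigr\|_{L^\infty(G)}
\end{equation}
for all finite \(F\subseteq\Lambda\) and all complex numbers \(a_\gamma\). By a \emph{relation} we mean a nonempty finite set \(R\subseteq\Gamma\) such that \(\sum_{\gamma\in R}\pm\gamma=0\) for some choice of signs. A set is \emph{quasi-independent} if it contains no relation. Riesz products show that finite unions of quasi-independent sets are Sidon, and the decomposition problem asks whether there are any other Sidon sets. See \cite{GH,LR} for the general theory. A basic result, due to Pisier \cite{Pisier}, is that \(\Lambda\) is Sidon exactly when, for some \(\delta>0\), each finite \(B\subseteq\Lambda\) has a quasi-independent subset with at least \(\delta|B|\) elements.

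We are concerned with groups of bounded torsion, meaning that \(N\Gamma=\{0\}\) for some integer \(N\geq2\). For prime \(N\) the problem was solved by Malliavin-Brameret and Malliavin \cite{MM}, using the Rado--Horn theorem \cite{R,H} on partitions into linearly independent sets. The squarefree case was stated by Varopoulos \cite{V} and proved by Bourgain \cite{B83}. The general case, and even the case \(N=4\), remained open until Lewko \cite{Lewko} settled it in 2026.

Lewko first applies a projection theorem from \cite{B83} to reduce to \(N=p^s\). He then uses Pisier's theorem to show that subsets of \(\Lambda\) generate large subgroups, and converts this into a dimension bound for the relations reduced modulo \(p\). The decomposition comes from a partition theorem for supports of vectors, which he proves by induction from a dual form of the Rado--Horn theorem. Our purpose is to give a direct proof of his result, in the following quantitative form.

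\begin{theorem}\label{thm:main}
Suppose that \(N\Gamma=\{0\}\), where \(N\geq2\). The Sidon subsets of \(\Gamma\setminus\{0\}\) are precisely the finite unions of quasi-independent sets. Moreover, a Sidon set with constant \(S\) is a union of \(\lceil 4S^2\log N\rceil\) quasi-independent sets.
\end{theorem}

As in \cite{Lewko}, subgroup growth is the link between the analysis and the combinatorics. The combinatorial statement is as follows.

\begin{theorem}\label{thm:growth}
Suppose that \(N\Gamma=\{0\}\), where \(N\geq2\). Let \(\delta>0\), and let \(\Lambda\subseteq\Gamma\) be such that every finite \(B\subseteq\Lambda\) generates a subgroup of order at least \(2^{\delta|B|}\). Then \(\Lambda\) can be partitioned into
\[
        k=\left\lceil\frac{\log_2N}{\delta}\right\rceil
\]
quasi-independent sets.
\end{theorem}

A quasi-independent set has distinct subset sums, so the hypothesis holds if every finite \(B\subseteq\Lambda\) has a quasi-independent subset with at least \(\delta|B|\) elements. Taking \(N=p^s\) therefore recovers Lewko's prime-power theorem \cite[Theorem~1.3]{Lewko}, with the same number of classes. We make no claim about the decomposition problem in \(\Z\).

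\subsection{Overview of proof}
Color a finite subset of \(\Lambda\) with \(k\) colors, and allow any element of a monochromatic relation to change its color. If this process can never remove all monochromatic relations, it can be steered into a family of colorings that it cannot leave and whose members are all reachable from one another. Let \(B\) be the set of elements that can move within this family. An element that leaves a color class is generated by elements of \(B\) that stay behind, and every element of \(B\) can visit every class. It follows that each of the \(k\) color classes of \(B\) generates the same group as \(B\) itself. This group then has at most \(N^{|B|/k}\) elements, which for large \(k\) is too few when \(B\) lies in a Sidon set.

This argument is modeled on the exchange proofs of Edmonds's matroid partition theorem \cite{Edmonds} and of the tree packing and covering theorems. In particular, the idea of collecting all elements that can be freed by some sequence of exchanges comes from those proofs; see \cite[Section~2.4]{Diestel}. They rely on the Steinitz exchange property, which fails for subgroups: in \(\Z/4\Z\), the nonzero element \(2\) is a multiple of \(1\), but \(1\) is not a multiple of \(2\). Our observation is that this property is unnecessary if one colors the whole set and passes to a family of mutually reachable colorings. The two analytic steps, Lemma~\ref{lem:growth} and the Riesz product argument in Section~\ref{sec:main}, are classical. We include their proofs so that no result on Sidon sets has to be quoted.

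\section{Notation}
We put \([k]=\{1,\ldots,k\}\), and a \emph{coloring} of a set \(A\) is a map \(c:A\to[k]\). A subset of \(A\) is \emph{monochromatic} if \(c\) is constant on it. Classes of a partition may be empty. The unit circle is \(\T\), Haar measures have total mass \(1\), and \(\log\) is the natural logarithm. The subgroup generated by \(B\) is \(\langle B\rangle\). The only property of a relation \(R\) needed for the decomposition is that
\begin{equation}\label{eq:redundant}
        \gamma\in\langle R\setminus\{\gamma\}\rangle
        \qquad\text{for every }\gamma\in R.
\end{equation}

\section{Sidon sets and growth}\label{sec:growth}

It is well known that a Sidon set has only \(O(\log|H|)\) elements in a finite subgroup \(H\). We prove this by a moment computation of the kind that underlies Rudin's \(\Lambda(p)\) inequality \cite{Rudin}.

\begin{lemma}\label{lem:growth}
Let \(B\subseteq\Gamma\setminus\{0\}\) be Sidon with constant \(S\), and suppose that \(H=\langle B\rangle\) is finite. Then \(|H|\geq e^{|B|/(4S^2)}\).
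\end{lemma}

\begin{proof}
We may assume that \(n=|B|\geq1\), so that \(|H|\geq2\). Let \((z_\gamma)_{\gamma\in B}\) be independent and uniformly distributed on \(\T\), and let \(m\geq0\) be an integer. On expanding, \(\E|\sum_\gamma z_\gamma|^{2m}\) counts the pairs of tuples in \(B^m\) that are rearrangements of each other, so it is at most \(m!\,n^m\).

Evaluation at a point of \(G\) is a character of \(H\). Hence, by \eqref{eq:sidon}, for each choice of the \(z_\gamma\) one of the \(|H|\) characters \(\chi\) of \(H\) satisfies \(|\sum_\gamma z_\gamma\chi(\gamma)|\geq n/S\). For fixed \(\chi\), the family \((z_\gamma\chi(\gamma))\) has the same distribution as \((z_\gamma)\). Therefore
\[
        \Bigl(\frac nS\Bigr)^{2m}
        \leq
        \sum_{\chi\in\widehat H}\E\Bigl|\sum_{\gamma\in B}z_\gamma\chi(\gamma)\Bigr|^{2m}
        \leq |H|\,m!\,n^m.
\]
Dividing by \(2^m m!\,n^m\) and summing over \(m\geq0\) gives \(e^{n/(2S^2)}\leq2|H|\leq|H|^2\).
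\end{proof}

\section{A recoloring lemma}\label{sec:recolor}

The next lemma is the main step. It makes no assumption on torsion.

\begin{lemma}\label{lem:recolor}
Let \(k\geq1\), and let \(A\) be a finite subset of an abelian group. If \(A\) cannot be partitioned into \(k\) quasi-independent sets, then there are pairwise disjoint sets \(B_1,\ldots,B_k\subseteq A\), at least one of which contains a relation, such that
\[
        \langle B_1\rangle=\cdots=\langle B_k\rangle.
\]
\end{lemma}

\begin{proof}
Call an element \emph{loose} in a coloring of \(A\) if it belongs to a monochromatic relation. A \emph{move} consists of choosing one loose element and giving it any color. Choose a coloring from which the fewest colorings can be reached by zero or more moves, and let \(\mathcal C\) be the set of colorings reachable from it. No move leads out of \(\mathcal C\). By minimality, then, every member of \(\mathcal C\) can be reached from every other.

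Let \(B\) be the set of elements that are loose in at least one member of \(\mathcal C\). For \(c\in\mathcal C\) and \(i\in[k]\), put
\[
        H_i(c)=\langle B\cap c^{-1}(i)\rangle.
\]
We claim that if a move takes \(c\in\mathcal C\) to \(c'\), then \(H_i(c)\subseteq H_i(c')\) for every \(i\). If \(a\) is the element moved, we only need to check that \(a\in H_i(c')\) for \(i=c(a)\). Now \(a\) lies in a relation \(R\subseteq c^{-1}(i)\). All elements of \(R\) are loose in \(c\), so \(R\subseteq B\), and those other than \(a\) still have color \(i\) in \(c'\). By \eqref{eq:redundant}, \(a\in\langle R\setminus\{a\}\rangle\subseteq H_i(c')\), as claimed.

Since the members of \(\mathcal C\) are reachable from one another, it follows that \(H_i=H_i(c)\) does not depend on \(c\in\mathcal C\). Each \(b\in B\) is loose in some member of \(\mathcal C\), and one move from there gives it any prescribed color \(i\). Thus \(b\in H_i\), and so \(H_i=\langle B\rangle\) for every \(i\).

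Finally, fix \(c\in\mathcal C\) and let \(B_i=B\cap c^{-1}(i)\). These sets are disjoint and each generates \(\langle B\rangle\). By hypothesis \(c\) has a monochromatic relation. Its elements are loose, so it lies in some \(B_i\).
\end{proof}

\section{Proof of Theorem~\ref{thm:growth}}

\begin{proof}
Suppose that some finite \(A\subseteq\Lambda\) cannot be partitioned into \(k\) quasi-independent sets. Take \(B_1,\ldots,B_k\) from Lemma~\ref{lem:recolor}, let \(B\) be their union, and let \(H=\langle B\rangle\). Since \(B_i\) generates \(H\) and \(NH=\{0\}\), we have \(|H|\leq N^{|B_i|}\) for every \(i\). The inequality is strict when \(B_i\) contains a relation, because \eqref{eq:redundant} then lets us drop a generator. Multiplying these inequalities, and using \(N\leq2^{\delta k}\) and the growth hypothesis, we reach the contradiction
\[
        |H|^k<N^{|B|}\leq2^{\delta k|B|}\leq|H|^k.
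\]

So every finite subset of \(\Lambda\) has the required partition, and the usual compactness argument applies. For each relation \(R\subseteq\Lambda\), the colorings of \(\Lambda\) that are not constant on \(R\) form a closed subset of the compact space \([k]^\Lambda\). By the finite case, any finitely many of these closed sets have a common point. Hence all of them do, and the color classes of such a point are quasi-independent.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of the decomposition]
Let \(\Lambda\) be Sidon with constant \(S\). Every finite subset of \(\Lambda\) is Sidon with constant \(S\) and generates a finite group. By Lemma~\ref{lem:growth}, Theorem~\ref{thm:growth} applies with \(\delta=1/(4S^2\log2)\). It partitions \(\Lambda\) into \(\lceil4S^2\log N\rceil\) quasi-independent sets.
\end{proof}

The other implication is classical and holds in every \(\Gamma\). We follow the argument in Kahane's exposition \cite[Section~2]{Kahane}, without optimizing the constant.

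\begin{proof}[Proof of the converse]
Let \(\Lambda\) be a union of \(k\) quasi-independent sets, and let \(f=\sum_{\gamma\in F}a_\gamma\gamma\) with \(F\subseteq\Lambda\) finite. Partition \(F\) into quasi-independent sets \(Q_1,\ldots,Q_k\), choose \(z_\gamma\in\T\) with \(z_\gamma a_\gamma=|a_\gamma|\), and put \(t=1/(4k)\). For \(w\in\T\), consider the functions on \(G\) given by
\[
        P_j=\prod_{\gamma\in Q_j}(1+\re\overline\gamma),
        \qquad
        P_{j,w}=\prod_{\gamma\in Q_j}\bigl(1+t\re(wz_\gamma\overline\gamma)\bigr),
        \qquad
        g=\sum_{j=1}^k\int_\T\overline w\,P_{j,w}\,dw.
\]
Both products are nonnegative, and both have integral \(1\) by quasi-independence. Hence \(\|g\|_1\leq k\), and the Fourier coefficients of \(P_j\) are at most \(1\). Expand both products using \(\re u=(u+\overline u)/2\). All terms of \(P_j\) have positive coefficients, so a term-by-term comparison shows that the terms of \(P_{j,w}\) of degree at least two in \(t\) contribute at most \(t^2\), in absolute value, to each Fourier coefficient. The terms of degree at most one contribute exactly \(\frac t2\sum_{\gamma\in F}z_\gamma\overline\gamma\) to \(g\). Therefore
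\[
        \Bigl|\int_G\gamma g-\frac t2z_\gamma\Bigr|\leq kt^2=\frac t4
        \qquad(\gamma\in F).
\]
It follows that \(k\|f\|_\infty\geq\bigl|\int_Gfg\bigr|\geq\frac t4\sum_{\gamma\in F}|a_\gamma|\), so \(\Lambda\) is Sidon with constant \(16k^2\).
\end{proof}

\end{document}
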